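# A short proof of the Ortu–Sektnan theorem on cscK metrics on projectivised semistable bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortu and Sektnan proved that the projectivisation of a simple, sufficiently smooth semistable bundle over a cscK base with discrete automorphism group is cscK in adiabatic classes exactly when it is adiabatically slope stable. We give a short proof of the full theorem. Existence follows from a Taylor expansion, an inequality of Chern–Weil type, Brouwer's theorem, and a contraction argument on one fixed complex manifold.

## 1. Introduction

Let $(B,L)$ be a smooth polarised variety of dimension $n$, and let $\mathcal E\to B$ be a holomorphic vector bundle of rank $r+1\ge2$. Let $X=\mathbb P(\mathcal E)$ be its bundle of lines, $H=\mathcal O_X(1)$, and $m=n+r$. We call $\mathcal E$ *sufficiently smooth* if it has a filtration by subbundles whose successive quotients are slope stable bundles of equal slope. Equivalently, $\mathcal E$ is semistable with locally free graded object. Stable bundles are allowed.

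Let $0\ne\mathcal S\subsetneq\mathcal E$ be a saturated subsheaf with quotient $\mathcal Q$. The degeneration of $\mathcal E$ to $\mathcal S\oplus\mathcal Q$ gives a test configuration $\mathcal X_{\mathcal S}$ for $(X,H+kL)$ when $k\gg0$ [RT06, OS]. Over the open set where $\mathcal S$ is a subbundle, it is a projective bundle with central fibre $\mathbb P(\mathcal S\oplus\mathcal Q)$, and $\mathbb C^*$ acts with weight $0$ on $\mathcal S^*$ and weight $1$ on $\mathcal Q^*$. Write $\mathrm{DF}_k(\mathcal S)$ for its Donaldson–Futaki invariant. Then $X$ is *adiabatically slope stable* if each such $\mathcal S$ has $\mathrm{DF}_k(\mathcal S)>0$ for all large $k$. The threshold for $k$ may depend on $\mathcal S$.

**Theorem** (Ortu–Sektnan [OS]). *Let $\mathcal E$ be simple and sufficiently smooth. Suppose that the group of automorphisms of $B$ that lift to $L$ is discrete, and that $c_1(L)$ contains a constant scalar curvature Kähler (cscK) metric. The following are equivalent.*

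1. *$X$ has a cscK metric in $c_1(H)+kc_1(L)$ for all large $k$.*
2. *$X$ is adiabatically slope stable.*
3. *Each holomorphic subbundle $0\neq\mathcal S\subsetneq\mathcal E$ has $\mathrm{DF}_k(\mathcal S)>0$ for all large $k$.*

### Previous work

Hong [H] proved existence for stable bundles, and Ross–Thomas [RT06] proved non-existence for unstable ones. To my knowledge, [OS] contains the only proof in the semistable case. It solves a modified cscK equation on every fibre of a Kuranishi family, with estimates uniform in $k$ and in the fibre. It then uses the Dervan–Hallam theory [DH] to obtain a moment map, proves that the associated Weil–Petersson forms are positive, and runs the moment map flow as in [DMS].

Later work on related problems [O, De] also uses Kuranishi slices and this flow. The general Yau–Tian–Donaldson theorems [BJ, DZ, T] assume uniform or completed forms of K-stability, so they do not directly give a criterion involving only subbundles.

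### What is new

The new result is the proof of (3)⇒(1). It uses no Kuranishi space, Weil–Petersson form, moment map theorem or flow, and no elliptic estimate uniform in $k$. It rests on three observations.

* The finite-dimensional obstruction need not be a moment map. A reflection symmetry and Taylor's theorem give an inequality (Lemma 6), and this is enough to find a zero by Brouwer's theorem.
* The same inequality shows that the zero has size $O(k^{-1/2})$. It is therefore enough to solve the equation in the family to finite order in a Taylor series.
* The inequality also bounds the complex gauge transformation by a power of $k$. The final perturbation can thus be made on $X$ itself, where there is no obstruction and crude estimates suffice.

Several ideas are borrowed. The adiabatic expansion comes from [H, F, Br], and overcoming a polynomial loss by high-order approximation from [D01, F]. Solving modulo the automorphisms of the graded object, with the help of gauge transformations, follows [OS]. Solving the finite-dimensional problem before perturbing follows [DMS]. Lemma 3 is the usual equivariant cohomology argument for the Futaki invariant (compare [Le]). Lemma 7 adapts the spectral projection argument of [UY, Si] to a perturbation of King's setting [Ki]. A degree argument appears in a related problem in [Sz15].

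### Conventions and quoted results

We write $S(\omega)=\Lambda_\omega\mathrm{Ric}(\omega)$, where $\mathrm{Ric}(\omega)\in2\pi c_1$, and $\bar S$ for its average. Fix a cscK metric $\omega_B\in2\pi c_1(L)$. Functions are real unless stated otherwise. Besides basic elliptic and Hodge theory, we use the following standard results.

**(A)** A slope stable bundle has a Hermite–Einstein metric [D85, UY].

**(B)** For a holomorphic vector field on a polarised manifold, three conditions are equivalent: it lifts to the polarisation; it equals $\nabla^{1,0}f$ for a complex function $f$; it is annihilated by all holomorphic $1$-forms [Ko, LS].

**(C)** Put $\mathcal Df=\bar\partial\nabla^{1,0}f$ and $\mathbb L=\operatorname{Re}\mathcal D^*\mathcal D$. The derivative of $f\mapsto S(\omega+i\partial\bar\partial f)$ at $0$ is $-\mathbb Lf+\operatorname{Re}(\partial S(\omega),\partial f)_\omega$ [Sz14, §4.1].

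**(D)** Let $\mathcal S$ be a subbundle, and give $\mathcal S\oplus\mathcal Q$ a direct sum metric. On $\mathbb P(\mathcal S\oplus\mathcal Q)$ put $\Omega=i\partial\bar\partial\log|z|^2+k\omega_B$, with $k$ large. By [D02, Proposition 2.2.2],
$$\mathrm{DF}_k(\mathcal S)=\frac1{2\int\Omega^m}\int\frac{|z_{\mathcal Q}|^2}{|z|^2}\,\big(\bar S-S(\Omega)\big)\,\Omega^m .$$
Here $\mathrm{DF}=(a_1b_0-a_0b_1)/a_0^2$, where $a_0j^m+a_1j^{m-1}+\cdots$ and $b_0j^{m+1}+b_1j^m+\cdots$ are the Hilbert and weight polynomials.

**(E)** Every test configuration for a polarised cscK manifold has $\mathrm{DF}>0$, unless its normalisation is a product. This is K-polystability [St, BDL], together with the fact that normalisation does not increase $\mathrm{DF}$ [RT07, §5]. It is used only for (1)⇒(2), which in [OS] also rests on K-stability.

## 2. A perturbation lemma

**Lemma 1.** *Let $(X,\omega_*)$ be a compact connected Kähler manifold of dimension $m$. Suppose that no nonzero holomorphic vector field is annihilated by all holomorphic $1$-forms. Take all norms with respect to $\omega_*$. There is a constant $C_*$ such that, if $R\ge2$ and a Kähler metric $\omega$, in any class, satisfies*
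$$\omega\ge R^{-1}\omega_*,\qquad\|\omega\|_{C^{m+7}}\le R,\qquad\|S(\omega)-\bar S\|_{C^{m+7}}\le R^{-C_*},$$
*then $[\omega]$ contains a cscK metric.*

*Proof.* Write $a\lesssim b$ if $a\le R^Cb$ with $C$ depending only on $(X,\omega_*)$. Since $R\geq 2$, this notation absorbs constants. Let $\|\cdot\|_j$ be the norm of the Sobolev space $W^{j,2}$, and put $l=m+1$. The coefficients of the operator $\mathbb L$ of $\omega$ involve three derivatives of $\omega$, so they are $\lesssim1$ in $C^{l+3}$.

*Step 1: $\|f\|_2\lesssim\|\mathcal Df\|_0$ if $f$ has mean zero.* Let $\zeta=\nabla^{1,0}_\omega f$. The elliptic estimate for the fixed operator $\bar\partial$ on $T^{1,0}X$ gives $\zeta=\eta+\zeta'$, with $\eta$ holomorphic and $\|\zeta'\|_1\lesssim\|\mathcal Df\|_0$. Let $\alpha$ run over a basis of the holomorphic $1$-forms. By Stokes' theorem,
$$\int\alpha(\zeta)\,\omega^m=m\int i\alpha\wedge\bar\partial f\wedge\omega^{m-1}=0.$$
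So the constants $\alpha(\eta)$ satisfy $|\alpha(\eta)|\lesssim\|\zeta'\|_0$. By hypothesis, $\max_\alpha|\alpha(\eta)|$ is a norm on the finite-dimensional space of holomorphic vector fields. Hence $\|\zeta\|_1\lesssim\|\mathcal Df\|_0$. Lower the index and apply the Poincaré inequality of $\omega_*$.

*Step 2: inverting $\mathbb L$.* For $f$ of mean zero, Step 1 gives
$$\|f\|_2^2\lesssim\int f\,\mathbb Lf\,\omega^m\lesssim\|f\|_2\|\mathbb Lf\|_{-2}.$$
This is the case $j=-2$ of the estimate $\|f\|_{j+4}\lesssim\|\mathbb Lf\|_j$. Suppose the estimate holds for some $j<l$. Fix finitely many smooth vector fields $Z$ spanning $TX$, and apply it to $Zf$ minus its mean. As $[\mathbb L,Z]$ has order at most four,
$$\|Zf\|_{j+4}\lesssim\|Z\mathbb Lf\|_j+\|[\mathbb L,Z]f\|_j+\|f\|_1\lesssim\|\mathbb Lf\|_{j+1}+\|f\|_{j+4}.$$
So the estimate holds for $j+1$, and by induction for $l$. The operator $\mathbb L$ is elliptic and self-adjoint for $\omega^m$, and its kernel is the constants. Thus $\mathbb L:W^{l+4,2}/\mathbb R\to W^{l,2}/\mathbb R$ has an inverse $G$ with $\|G\|\lesssim1$.

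*Step 3: contraction.* By (C),
$$S(\omega+i\partial\bar\partial f)=S(\omega)-\mathbb Lf+\operatorname{Re}(\partial S(\omega),\partial f)_\omega+Q(f),$$
where $Q$ vanishes to second order at $0$. Scalar curvature is a polynomial in the inverse metric and the first two derivatives of the metric, and $W^{l,2}$ is a Banach algebra. On a ball $\|f\|_{l+4}\le R^{-C}$, the form $\omega+i\partial\bar\partial f$ is positive, and its inverse is $\lesssim1$ in $W^{l,2}$ by the Neumann series. So the second derivative of $Q:W^{l+4,2}\to W^{l,2}$ is $\lesssim1$ on this ball.

Put $e=\|S(\omega)-\bar S\|_{C^{m+7}}$ and
$$T(f)=G\big(S(\omega)-\bar S+\operatorname{Re}(\partial S(\omega),\partial f)_\omega+Q(f)\big).$$
For some $C_1$ depending only on $(X,\omega_*)$, we have $\|T(0)\|_{l+4}\le R^{C_1}e$, and $T$ has Lipschitz constant at most $R^{C_1}(e+t)$ on the ball of radius $t\le R^{-C_1}$. Take $t=R^{-C_1-2}$ and $C_*=2C_1+3$. Then $T$ is a contraction of this ball into itself. Its fixed point is a cscK potential of class $C^{4,1/2}$, which is smooth by elliptic regularity. ∎

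## 3. The scalar curvature attached to a unitary connection

Let $(E,h)\to B$ be a smooth Hermitian bundle of rank $r+1$, and let $M=\mathbb P(E)$. An endomorphism $\xi$ has trace-free part $\xi^\circ$ and defines a function on $M$,
$$\langle\xi\rangle([z])=h(\xi z,z)/h(z,z).$$
We use the same notation for endomorphism-valued forms.

On each fibre put $\omega_{FS}=i\partial\bar\partial\log|z|^2$ and $\Delta=\Lambda_{\omega_{FS}}i\partial\bar\partial$. The eigenvalues of $-\Delta$ are $j(j+r)$ for $j\ge0$. The eigenfunctions for $r+1$ are the $\langle\xi\rangle$ with $\xi$ trace-free Hermitian. For such $\xi$, the fibre average of $\langle\xi\rangle\langle\eta\rangle$ is $\operatorname{tr}(\xi\eta)/((r+1)(r+2))$.

Let $A$ be any unitary connection, **integrable or not**. It splits $TM$ into vertical and horizontal parts, and so defines an almost complex structure $J_A$. Put $d^c_Af=-\frac12df\circ J_A$, so that $dd^c_A=i\partial\bar\partial$ when $A$ is integrable. Extend $\omega_{FS}$ by zero on horizontal vectors. The curvature of the induced connection on $H$ gives a closed form $\omega_A\in2\pi c_1(H)$, with
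$$\omega_A=\omega_{FS}-\langle iF_A\rangle,\qquad\omega_{A+a}=\omega_A-d\langle ia\rangle.\tag{3.1}$$

A *datum* is a triple $(A,\psi,\phi)$ with $\phi\in C^\infty(M)$, $\psi\in C^\infty(B)$ and $\omega_\psi=\omega_B+i\partial\bar\partial\psi>0$. For small $\epsilon=1/k$, define $\Omega$, $u$, $\rho$ and $S$ by
$$\Omega=\omega_A+\epsilon\,dd^c_A\phi+\epsilon^{-1}\omega_\psi,\qquad\epsilon^n\Omega^m=\binom mn e^u\,\omega_{FS}^r\wedge\omega_B^n,$$
$$\rho=(r+1)\omega_A+\operatorname{tr}(iF_A)+\mathrm{Ric}(\omega_B)-dd^c_Au,\qquad S=\frac{m\,\rho\wedge\Omega^{m-1}}{\Omega^m}.$$
Finally put
$$d\nu=\frac{\Omega^m}{\int_M\Omega^m},\qquad\bar S=\int_MS\,d\nu,\qquad\mathcal F=\frac{\bar S-S}{\epsilon}.$$

The vertical, mixed and horizontal blocks of $\Omega$ are, respectively,
$$\omega_{FS}+\epsilon\,i\partial\bar\partial(\phi|_{\rm fibre}),\qquad O(\epsilon),\qquad\epsilon^{-1}\omega_\psi-\langle iF_A\rangle+O(\epsilon).\tag{3.2}$$
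If $A$ is integrable and $\epsilon>0$ is small, then $\Omega$ is Kähler. In that case the Euler sequence gives $K_M^{-1}=H^{r+1}\otimes\det E\otimes K_B^{-1}$, and the metric induced by $h$ and $\omega_B$ is a constant multiple of $\omega_{FS}^r\wedge\omega_B^n$. So $\rho$ is the Ricci form of $\Omega$, and $S$ is its scalar curvature.

**Lemma 2.** *In any smooth finite-dimensional family of data, $\nu$ and $\mathcal F$ extend smoothly across $\epsilon=0$. At $\epsilon=0$, the measure $\nu$ is proportional to $\omega_{FS}^r\wedge\omega_\psi^n$, and*
$$\mathcal F=S(\omega_B)-S(\omega_\psi)+2(r+1)\langle i\Lambda_{\omega_\psi}F_A^\circ\rangle+\Delta(\Delta+r+1)\phi.\tag{3.3}$$

*Proof.* Since $\omega_\psi^{n+1}=0$, the forms $\epsilon^n\Omega^m$ and $\epsilon^n\Omega^{m-1}$ are polynomial in $\epsilon$. At $\epsilon=0$ the first equals $\binom mn\omega_{FS}^r\wedge\omega_\psi^n$. So $u$, $\nu$ and $S$ are smooth across $\epsilon=0$. From (3.1) and (3.2),
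$$u=\log(\omega_\psi^n/\omega_B^n)+\epsilon u_1+O(\epsilon^2),\qquad u_1=\Delta\phi-\langle i\Lambda_{\omega_\psi}F_A\rangle,$$
$$\rho=(r+1)\omega_{FS}-(r+1)\langle iF_A^\circ\rangle+\mathrm{Ric}(\omega_\psi)-\epsilon\,dd^c_Au_1+O(\epsilon^2).$$
By (3.2), modulo $O(\epsilon^2)$, the trace with respect to $\Omega$ is the trace with respect to its vertical block plus $\epsilon$ times the horizontal trace with respect to $\omega_\psi$. Thus
$$S=r(r+1)+\epsilon\Big(-(r+1)\Delta\phi-\Delta u_1-(r+1)\langle i\Lambda_{\omega_\psi}F_A^\circ\rangle+S(\omega_\psi)\Big)+O(\epsilon^2).$$
Integrating gives $\bar S=r(r+1)+\epsilon S(\omega_B)+O(\epsilon^2)$. So $\bar S-S$ is smoothly divisible by $\epsilon$. The formula follows from $\Delta\langle\xi\rangle=-(r+1)\langle\xi^\circ\rangle$. ∎

For Hermitian $\xi$, let $Y_\xi$ be the vector field generating $[z]\mapsto[e^{t\xi/2}z]$, and put
$$f_\xi=\langle\xi\rangle+\epsilon\,Y_\xi\phi.$$
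This is linear in $\xi$, and $f_{\rm Id}=1$.

**Lemma 3.** *Let $p$ be the orthogonal projection onto a smooth subbundle of $E$. The integral $\int_Mf_p\,\mathcal F\,d\nu$ is the same for all data invariant under the circle $e^{itp}$. It is a rational function of $\epsilon$.*

*Proof.* Let $Z=2J_AY_p$ be the generator of the circle action, so that $d^c_Af(Z)=Y_pf$. On invariant forms, $D=d+\iota_Z$ is an odd derivation with $D^2=0$, and $D$-exact forms have integral zero.

The function $\langle p\rangle$ is constant in horizontal directions, since $p$ is $A$-parallel. On each fibre, $\iota_Z\omega_{FS}=-d\langle p\rangle$. Hence $\tilde\omega_A=\omega_A+\langle p\rangle$ is $D$-closed. Put $\tau=(r+1)\langle p^\circ\rangle-Y_pu$. Then
$$\Omega+f_p=\tilde\omega_A+\epsilon^{-1}\omega_B+Dd^c_A(\epsilon\phi+\epsilon^{-1}\psi),$$
$$\rho+\tau=(r+1)\tilde\omega_A+\operatorname{tr}(iF_A)-\operatorname{tr}p+\mathrm{Ric}(\omega_B)-Dd^c_Au.$$
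Replacing $A$ by another invariant connection $A+a$ changes $\tilde\omega_A$ by $-D\langle ia\rangle$ and $\operatorname{tr}(iF_A)$ by $D\operatorname{tr}(ia)$. So both displayed forms are $D$-closed, and their classes do not depend on the datum. Therefore the integrals
$$\int(\Omega+f_p)^{m+1}=(m+1)\int f_p\,\Omega^m,\qquad\int(\rho+\tau)(\Omega+f_p)^m=\int(f_pS+\tau)\,\Omega^m$$
do not depend on the datum. Dropping the $D$-exact terms shows that they are polynomials in $1/\epsilon$. Both statements also hold for $\int\Omega^m$ and $\int S\,\Omega^m$, by ordinary cohomology.

It remains to show that $\int\tau\,\Omega^m=0$. On a fibre, the divergence of $Y_p$ with respect to $\omega_{FS}^r$ is $\Delta\langle p\rangle=-(r+1)\langle p^\circ\rangle$. So the Lie derivative of $\Omega^m$ along $Y_p$ is $-\tau\,\Omega^m$, and this has integral zero. ∎

## 4. A polynomial family of approximate solutions

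From now on, assume the hypotheses of the Theorem.

Let $Q_1,\dots,Q_\ell$ be the stable quotients of the filtration of $\mathcal E$. Split the filtration smoothly, so that $E=\bigoplus Q_i$. By (A), the direct sum has a metric $h$ whose Chern connection $A_0$ preserves each $Q_i$ and satisfies $\Lambda_{\omega_B}F_{A_0}^\circ=0$. Write $\nabla_0=\partial_0+\bar\partial_0$ for its covariant derivative. Then $\mathcal E=(E,\bar\partial_0+\gamma)$, with $\gamma$ strictly upper triangular.

We may assume that $\bar\partial_0^*\gamma=0$. Indeed, let $y$ be an endomorphism supported on the $j$-th block superdiagonal. Conjugating by $\mathrm{Id}+y$ changes the $j$-th superdiagonal of $\gamma$ by $-\bar\partial_0y$ and leaves the earlier ones unchanged. Choose $y$ by the Hodge decomposition, for $j=1,2,\dots$ in turn.

Let $\mathcal A$ be the algebra of $A_0$-parallel endomorphisms of $E$. It is a finite-dimensional $C^*$-algebra, hence a sum of matrix algebras. We use the following notation:

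* $K$ is its unitary group;
* $\mathfrak p$ is its space of Hermitian elements, and $\mathfrak p^\circ$ the trace-free ones;
* $\mathcal P\subset\mathfrak p$ is its set of orthogonal projections other than $0$ and $\mathrm{Id}$, and $p^\perp=\mathrm{Id}-p$.

The set $\mathcal P$ is a finite union of compact $K$-orbits. Put
$$V=\operatorname{span}\{a\gamma a':a,a'\in\mathcal A\}\subset\Omega^{0,1}(\operatorname{End}E).$$
This is a finite-dimensional $\mathcal A$-bimodule contained in $\ker\bar\partial_0^*$. Write $v=\sum v_j\bar\theta^j$ in a local coframe with $\omega_B=i\sum\theta^j\wedge\bar\theta^j$. We normalise the inner product on $V$ as
$$(v,w)=\frac2{(r+2)\int_B\omega_B^n}\int_B\sum_j\operatorname{tr}(v_jw_j^*)\,\omega_B^n.$$

For $\xi\in\mathfrak p$, let $\chi_\epsilon(\xi)=\int\langle\xi\rangle\,\mathcal F\,d\nu$, computed with the datum $(A_0,0,0)$. This linear form is $K$-invariant and vanishes on $\mathrm{Id}$. By Lemma 2, $\chi_\epsilon=O(\epsilon)$.

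Stability enters the proof only through the next lemma.

**Lemma 4.** *If condition (3) of the Theorem holds, there is $b>0$ such that, for all small $\epsilon>0$ and all $p\in\mathcal P$,*
$$\chi_\epsilon(p)+\tfrac12\|p\gamma p^\perp\|^2\ge\epsilon^b.\tag{4.1}$$

*Proof.* It suffices to treat one $K$-orbit. If $p\gamma p^\perp$ vanishes nowhere on it, use compactness and $\chi_\epsilon=O(\epsilon)$.

Otherwise, choose $p$ in the orbit with $p\gamma p^\perp=0$. Then $\mathcal S=\ker p$ is a holomorphic subbundle of $\mathcal E$, and
$$\mathcal S\oplus\mathcal E/\mathcal S\cong(E,\ \bar\partial_0+p^\perp\gamma p^\perp+p\gamma p).$$
The Chern connection $A'$ of this bundle is invariant under $e^{itp}$. Apply Lemma 3 to $(A_0,0,0)$ and $(A',0,0)$. With (D), this gives
$$\chi_{1/k}(p)=2k\,\mathrm{DF}_k(\mathcal S)>0$$
for large integers $k$. Being rational in $\epsilon$, the function $\chi_\epsilon(p)$ is therefore at least some power of $\epsilon$ for small $\epsilon>0$. It is constant on the orbit. ∎

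Every $x\in C^\infty(M)$ has a unique decomposition
$$x=\psi+\langle s\rangle+\phi,$$
where $\psi\in C^\infty(B)$, $s$ is a trace-free Hermitian endomorphism, and $\phi$ is fibrewise orthogonal to the first two eigenspaces of $\Delta$. To $v\in V$ and small $x$ we attach the datum $(A,\psi,\phi)$, where $A$ is the unitary connection with
$$\bar\partial_A=e^s\circ(\bar\partial_0+v)\circ e^{-s}.$$
Write $\mathcal F(\epsilon,v,x)$ for the resulting function on $M$. The map $\mathcal F$ is $K$-equivariant. By Lemma 2, it vanishes at the origin, and it is smooth near the origin when $x$ is restricted to any finite-dimensional subspace.

Let $\mathcal W\subset C^\infty(M)$ be the orthogonal complement of $\{\langle\xi\rangle:\xi\in\mathfrak p\}$ with respect to $\omega_{FS}^r\wedge\omega_B^n$. Let $\Pi$ be the orthogonal projection onto $\mathcal W$.

**Lemma 5.** *For every $N\ge1$ there is a $K$-equivariant real polynomial map $x_N:\mathbb R\times V\to\mathcal W$ such that, in every $C^j$ norm,*
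$$\Pi\mathcal F\big(\epsilon,v,x_N(\epsilon,v)\big)=O\big((|\epsilon|+\|v\|)^{N+1}\big),\qquad x_N(0,v)=O(\|v\|^2).$$

*Proof.* To first order, $s$ changes $A_0$ by $\partial_0s-\bar\partial_0s$. By the Kähler identities, it therefore changes $i\Lambda_{\omega_B}F$ by $\nabla_0^*\nabla_0s$. By (3.3) and (C), the derivative of $\mathcal F$ in $x$ at the origin is
$$Px=\mathbb L_B\psi+2(r+1)\langle\nabla_0^*\nabla_0s+\Theta\psi\rangle+\Delta(\Delta+r+1)\phi,$$
where $\Theta\psi=\frac d{dt}\big|_{t=0}\,i\Lambda_{\omega_{t\psi}}F_{A_0}^\circ$. So $\Pi P:\mathcal W\to\mathcal W$ is triangular. Its three diagonal entries are bijective:

* $\mathbb L_B$ is bijective on functions of mean zero, by (B) and the hypothesis on $B$.
* $\nabla_0^*\nabla_0$ is bijective on trace-free Hermitian endomorphisms orthogonal to its kernel $\mathfrak p^\circ$.
* $\Delta(\Delta+r+1)$ is invertible on the $\phi$ component in each fibre. The inverse is the same operator in every unitary trivialisation, so it preserves smoothness on $M$.

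Thus $\Pi P$ is bijective, and it commutes with $K$.

Put $x_0=0$. Given $x_{j-1}$, let $e_j$ be the homogeneous Taylor term of degree $j$ in $(\epsilon,v)$ of $\Pi\mathcal F(\epsilon,v,x_{j-1}(\epsilon,v))$. Set
$$x_j=x_{j-1}-(\Pi P)^{-1}e_j.$$
This is an equivariant polynomial, and it takes values in a finite-dimensional space. By Taylor's theorem, the correction removes the term of degree $j$ and leaves the lower terms equal to zero. This proves the first estimate.

The derivative of $i\Lambda_{\omega_B}F_A$ in $v$ at the origin is $-\bar\partial_0^*v-(\bar\partial_0^*v)^*=0$. So $e_1$ does not depend on $v$, which proves the second estimate. ∎

## 5. Removing the obstruction

Fix $N$. For $(\epsilon,v)$ near the origin, use the datum attached to $(v,x_N(\epsilon,v))$ to define a linear form on $\mathfrak p$:
$$\mu_{\epsilon,v}(\xi)=\int_Mf_\xi\,\mathcal F\,d\nu.$$
It is smooth in $(\epsilon,v)$ and vanishes on $\mathrm{Id}$. It is unchanged when $v$ and $\xi$ are conjugated by the same element of $K$. Also put $q_v(\xi)=([\xi,v],v)$. For $p\in\mathcal P$,
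$$q_v(p)=\|pvp^\perp\|^2-\|p^\perp vp\|^2.$$

The next lemma plays the role of the Chern–Weil formula for the degree of a subbundle.

**Lemma 6.** *There is $\delta>0$ such that, for $0<\epsilon\le\delta$, $\|v\|\le\delta$ and $p\in\mathcal P$,*
$$\mu_{\epsilon,v}(p)\ \ge\ \chi_\epsilon(p)+\tfrac12\|pvp^\perp\|^2-\tfrac32\|p^\perp vp\|^2.\tag{5.1}$$

*Proof.* We first show that
$$\mu_{0,v}=q_v+O(\|v\|^3).\tag{5.2}$$
Both linear forms vanish on $\mathrm{Id}$, so let $\xi\in\mathfrak p^\circ$. Integrating (3.3) against $\langle\xi\rangle$ over the fibres gives
$$\mu_{0,v}(\xi)=\frac{2n}{(r+2)\int_B\omega_B^n}\int_B\operatorname{tr}(\xi\,iF_A)\wedge\omega_\psi^{n-1}.$$
Write $A=A_0+a$. Since $\xi$ is $A_0$-parallel,
$$\operatorname{tr}(\xi F_A)=\operatorname{tr}(\xi F_{A_0})+d\operatorname{tr}(\xi a)+\operatorname{tr}(\xi\,a\wedge a).$$
The first term is closed and has zero $\omega_B$-trace, and the second is exact. So only the third contributes to the integral. By Lemma 5, $a=v-v^*+O(\|v\|^2)$ and $\psi=O(\|v\|^2)$. Now (5.2) follows from
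$$i\Lambda_{\omega_B}\big((v-v^*)\wedge(v-v^*)\big)=\sum_j[v_j,v_j^*].$$

Given $p$, split $v=v_0+w$ orthogonally, where $w=pvp^\perp+p^\perp vp$ and $v_0$ commutes with $p$. Consider
$$y(t)=\mu_{\epsilon,\,v_0+tw}(p),\qquad|t|\le1.$$
This function has three properties.

* It is even, because conjugation by $p-p^\perp\in K$ fixes $p$ and $v_0$ and sends $w$ to $-w$. So $y'(0)=0$.
* By equivariance of $x_N$, the datum at $(\epsilon,v_0)$ is invariant under $e^{itp}$. So $y(0)=\chi_\epsilon(p)$ by Lemma 3.
* By (5.2) and continuity of the second derivatives of $\mu$, we have $|y''(t)-2q_w(p)|\le\|w\|^2$ if $\delta$ is small. The choice of $\delta$ is uniform over the compact set $\mathcal P$.

Taylor's theorem gives $y(1)\ge\chi_\epsilon(p)+q_w(p)-\frac12\|w\|^2$, which is (5.1). ∎

**Lemma 7.** *Assume (4.1). For all small $\epsilon>0$ there is $\xi\in\mathfrak p^\circ$ such that $v=e^\xi\gamma e^{-\xi}$ satisfies*
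$$\mu_{\epsilon,v}=0,\qquad\|v\|\le C\epsilon^{1/2},\qquad e^{|\xi|}\le C\epsilon^{-rb/2}.$$
*Here $|\xi|$ is the operator norm, and $C$ is independent of $\epsilon$.*

*Proof.* Choose a continuous function $\beta:V\to[0,1]$, supported in $\|v\|<\delta$ and equal to $1$ on $\|v\|\le\delta/2$. Put
$$\tilde\mu_v=\beta(v)\,\mu_{\epsilon,v}+(1-\beta(v))(\chi_\epsilon+q_v).$$
This is continuous on all of $V$ and vanishes on $\mathrm{Id}$. It satisfies (5.1) for every $v\in V$, since $\chi_\epsilon+q_v$ does.

*Existence of a zero.* Let $\xi\in\mathfrak p^\circ$ and $v=e^\xi\gamma e^{-\xi}$. Since $\xi$ is parallel, its distinct eigenvalues $\lambda_1>\dots>\lambda_c$ are constant. For $j<c$, put $t_j=\lambda_j-\lambda_{j+1}$, and let $p_j\in\mathcal P$ project onto the sum of the first $j$ eigenspaces. There are at most $r$ such indices, and
$$\xi=\lambda_c\,\mathrm{Id}+\sum_jt_jp_j,\qquad|\xi|\le\sum_jt_j.$$
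Conjugation by $e^\xi$ multiplies the $(i,i')$ block of $\gamma$ by $e^{\lambda_i-\lambda_{i'}}$, and the blocks are orthogonal. Hence
$$\|p_jvp_j^\perp\|\ge\|p_j\gamma p_j^\perp\|,\qquad\|p_j^\perp vp_j\|\le e^{-t_j}\|\gamma\|.$$
By (5.1) and (4.1),
$$\tilde\mu_v(p_j)\ge\epsilon^b-\tfrac32e^{-2t_j}\|\gamma\|^2.\tag{5.3}$$
Multiply by $t_j$, sum over $j$, and use $\frac32te^{-2t}\le1$. This gives
$$\tilde\mu_v(\xi)\ge\epsilon^b|\xi|-r\|\gamma\|^2.$$
Identify $\mathfrak p^\circ$ with its dual by an inner product. The continuous vector field $\xi\mapsto\tilde\mu_{e^\xi\gamma e^{-\xi}}$ then points outwards on a large sphere. By Brouwer's theorem it has a zero. (If $\mathfrak p^\circ=0$, take $\xi=0$.) Fix such a zero $\xi$.

*The bound on $\xi$.* Now (5.3) gives $e^{2t_j}\le\frac32\|\gamma\|^2\epsilon^{-b}$ for each $j$. So $e^{|\xi|}\le C\epsilon^{-rb/2}$.

*The bound on $v$.* For $i<\ell$, let $p_i'\in\mathcal P$ be the orthogonal projection onto the parallel subbundle $e^\xi(Q_1\oplus\dots\oplus Q_i)$. The form $v$ is strictly upper triangular with respect to this flag. Therefore
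$$(p_i')^\perp vp_i'=0,\qquad\|v\|^2\le\sum_i\|p_i'v(p_i')^\perp\|^2.$$
Since $\tilde\mu_v=0$, inequality (5.1) gives $\|v\|^2\le-2\sum_i\chi_\epsilon(p_i')=O(\epsilon)$.

In particular, $\beta(v)=1$ for small $\epsilon$, and so $\mu_{\epsilon,v}=0$. ∎

## 6. Proof of the Theorem

We first check that $X$ satisfies the hypothesis of Lemma 1. Let $\eta$ be a holomorphic vector field on $X$ annihilated by all holomorphic $1$-forms. The fibres of $X\to B$ are compact and connected, so $\eta$ descends to a field on $B$ with the same property. That field vanishes by (B). Thus $\eta$ is vertical, and by the Euler sequence it comes from a trace-free holomorphic endomorphism of $\mathcal E$. Since $\mathcal E$ is simple, $\eta=0$.

**(1)⇒(2).** By the preceding paragraph and (B), no nontrivial $\mathbb C^*$-action on $X$ lifts to a polarisation. Over the open set where $\mathcal S$ is a subbundle, $\mathcal X_{\mathcal S}$ is smooth and $\mathbb C^*$ acts nontrivially on its central fibre. So the normalisation of $\mathcal X_{\mathcal S}$ is not a product. By (E), $\mathrm{DF}_k(\mathcal S)>0$ for all large $k$.

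**(2)⇒(3)** is immediate.

**(3)⇒(1).** Fix a Kähler metric $\omega_*$ on $X$. Take $C_*$ from Lemma 1 and $b$ from Lemma 4. Neither depends on $N$, which we choose at the end. Multiplicative constants, and the required smallness of $\epsilon$, may depend on $N$.

Take $\xi$ and $v$ from Lemma 7, and consider the datum attached to $(v,x_N(\epsilon,v))$. Write $\mathcal F=\langle\sigma\rangle+\Pi\mathcal F$ with $\sigma\in\mathfrak p$. Then
$$0=\mu_{\epsilon,v}(\sigma)=\int f_\sigma\langle\sigma\rangle\,d\nu+\int f_\sigma\,\Pi\mathcal F\,d\nu.$$
The first integral is a quadratic form in $\sigma$ that is positive definite at $(\epsilon,v)=(0,0)$, hence uniformly so nearby. Therefore $|\sigma|\le C\|\Pi\mathcal F\|_{C^0}$. Lemma 5 and the bound $\|v\|\le C\epsilon^{1/2}$ now give
$$\|S-\bar S\|_{C^{m+7}(M)}=O(\epsilon^{N/2}).\tag{6.1}$$

Put $g=e^se^\xi$. Since $\xi$ is parallel,
$$\bar\partial_A=g\circ(\bar\partial_0+\gamma)\circ g^{-1}.$$
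So $A$ is integrable, and $g$ induces a biholomorphism $\hat g:X\to(M,J_A)$ over $B$. The form $\omega=\hat g^*\Omega$ is a Kähler metric on $X$ in the class $2\pi(c_1(H)+kc_1(L))$. Its scalar curvature is $S\circ\hat g$.

By (3.2), the Riemannian metric of $\Omega$ is bounded below by a fixed metric on $M$. By its definition, $\|\Omega\|_{C^{m+7}}=O(\epsilon^{-1})$. Since $s$ is bounded in every $C^j$ and $\xi$ is parallel, Lemma 7 gives
$$\|g^{\pm1}\|_{C^{m+8}}=O(\epsilon^{-rb/2}).$$
The maps $\hat g^{\pm1}$ are induced by $z\mapsto g^{\pm1}z/|g^{\pm1}z|$ on the unit sphere bundle. By the chain rule, their derivatives up to order $m+8$ are bounded by a constant times a fixed power of $1/\epsilon$.

Together with (6.1), this gives an exponent $b'>0$, **independent of $N$**, such that for all small $\epsilon$,
$$\omega\ge\epsilon^{b'}\omega_*,\qquad\|\omega\|_{C^{m+7}}\le\epsilon^{-b'},\qquad\|S(\omega)-\bar S\|_{C^{m+7}}\le\epsilon^{N/2-b'}.$$
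Here the constants depending on $N$ have been absorbed into one extra power of $\epsilon$.

Choose $N\ge2b'(C_*+1)$ and apply Lemma 1 with $R=\epsilon^{-b'}$. It gives a cscK metric in $[\omega]$ for all small $\epsilon=1/k$. Dividing by $2\pi$ proves (1). ∎
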